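\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\def\cL{\mathcal L}
\def\R{{\bf R}}
\def\M{{\bf M}}

\begin{document}

\title[Li-Yau inequality for the Dirichlet problem]
{\bf The Li-Yau inequality for the Dirichlet problem on convex domains
and on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove that positive solutions of the Dirichlet heat equation
on an arbitrary convex domain of $\R^n$ satisfy
$\Delta \log u \ge -n/(2t)-\Lambda_n/\rho^2$, together with a matrix
version. Here $\rho$ is the distance to the boundary and $\Lambda_n$ is
the first eigenvalue of the unit ball. Both constants are optimal.

We then bound the Hessian of $\log u$ from below on every compact
manifold with smooth boundary. A bound of order $1/t+1/\rho^2$ holds if
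and only if the boundary is convex. Otherwise a term of order
$1/(t\sqrt{\rho})$ is necessary and sufficient. For bounded smooth
domains this answers a question of L.-C. Hung.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines what becomes of the Li-Yau inequality under the
Dirichlet boundary condition. Li and Yau [LY] proved that a positive
solution of the heat equation satisfies
\[
-\Delta\log u=\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le \frac{n}{2t}
\leqno(1.1)
\]
when the Ricci curvature is nonnegative, either on a complete manifold
or under the Neumann condition on a convex boundary. Hamilton [H1] found
a matrix form of (1.1). The Neumann problem has been studied further in
[W], [Pu] and [Z3], among others.

Under the Dirichlet condition (1.1) is false, since its left side grows
like $1/\rho^2$ at distance $\rho$ from the boundary. Hamilton [H2]
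treated one space dimension. On the half line his result shows that it
is enough to add $1/\rho^2$ to the right side. Hung [Hu] obtained the
same inequality on the half space from the explicit heat kernel, and
asked whether
\[
-\Delta\log u\le \frac{n}{2t}+\frac{C}{\rho^2} \leqno(1.2)
\]
holds on convex domains and on general smooth domains. Interior
estimates cannot decide this. Indeed, a Gaussian released at time
$t-\tau$ from a point outside the domain has $-\Delta\log u=n/(2\tau)$
at time $t$, and $\tau$ is arbitrarily small.

In Section 2 we prove (1.2) and its matrix form on every convex domain,
with the best constant $C$ for this class. No smoothness or boundedness
is needed. The main step turns a space-time concavity of the heat kernel
into an elliptic inequality which is preserved by spherical averaging.
In Section 3 we give a lower bound for $\nabla^2\log u$ on an arbitrary
compact manifold with boundary. In Section 4 we show that its order is
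optimal when the boundary is not convex. In particular, a bounded smooth
domain satisfies (1.2) exactly when it is convex.

Our notation is as follows. $D$ is a domain in $\R^n$. $\M$ is a smooth,
compact, connected Riemannian $n$-manifold with metric $g$, nonempty
smooth boundary and interior $\M^\circ$. On either space, $\rho$ is the
distance to the boundary and $G(x,t;y)$ is the Dirichlet heat kernel of
$\partial_t-\Delta$. We write
$\Gamma(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$. The first Dirichlet
eigenvalue of the unit ball of $\R^n$ is $\Lambda_n$; it is the square
of the first positive zero of the Bessel function $J_{n/2-1}$. A {\it
positive Dirichlet solution} is a positive solution of the heat equation
for $0<t<T$ such that
\[
u(x,t)=\int G(x,t-s;y)u(y,s)\,dy, \qquad 0<s<t<T. \leqno(1.3)
\]
On $\M$, or on a bounded convex domain, this just means that $u$
vanishes continuously on the boundary. The letters $c, C$ denote
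positive constants whose values may vary.

We note that the constants of Section 2 are explicit, while those of
Section 3 depend on $\M$. We do not know whether the latter can be taken
to depend only on $n$ when $Ric\ge0$ and the boundary is convex.

\section{A sharp Li-Yau-Hamilton estimate on convex domains}

By the work of Pr\'ekopa [Pr] and Brascamp and Lieb [BL], the quotient
of the Dirichlet heat kernel of a convex domain by the Gaussian is
log-concave in space. This bounds $\nabla^2\log G$ from above. The next
theorem supplies the bound from below.

\begin{theorem}
Let $D\ne\R^n$ be a convex domain in $\R^n$, $n\ge1$.

(a). Fix $y\in D$ and $t>0$, and let $P(x)=G(x,t;y)/\Gamma(x-y,t)$. Then
$\nabla^2\log P\le0$ and
\[
|\nabla\log P|^2\le-\Delta\log P\le\frac{\Lambda_n}{\rho^2}
\qquad\text{in } D. \leqno(2.1)
\]

(b). Let $u$ be a positive Dirichlet solution on $D$. For any
orthonormal vectors $e_1,\dots,e_k$, $1\le k\le n$,
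\[
\sum_{i=1}^k\nabla^2\log u\,(e_i,e_i)\ge
-\frac{k}{2t}-\frac{\Lambda_n}{\rho^2}. \leqno(2.2)
\]
In particular,
\[
\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le
\frac{n}{2t}+\frac{\Lambda_n}{\rho^2}. \leqno(2.3)
\]

(c). When $D$ is a ball, neither of the constants $n/2$ and $\Lambda_n$
in (2.3) can be lowered, even if the other is raised.
\end{theorem}

{\it Remark 2.1.} The outer terms of (2.1) give
\[
\Big|\nabla_x\log G(x,t;y)+\frac{x-y}{2t}\Big|\le
\frac{\sqrt{\Lambda_n}}{\rho(x)}
\]
for all times and all poles. If $D$ is bounded, with first eigenvalue
$\lambda$ and positive eigenfunction $\phi$, then (2.3) for
$u=e^{-\lambda t}\phi$ gives, as $t\to\infty$,
\[
|\nabla\log\phi|^2+\lambda\le\Lambda_n/\rho^2 .
\]
Equality holds at the center of a ball.
\medskip

{\bf Proof of part (a).} By translation we take $y=0\in D$.
\medskip

{\it Step 1. Concavity in space and time.} The set
\[
\mathcal C=\{(z,a)\ |\ a>0,\ z\in aD\}
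\]
is an open convex cone in $\R^{n+1}$. In the variables $z=x/t$, $a=1/t$
of the Appell transform, define
\[
w(z,a)=\frac{G(x,t;0)}{\Gamma(x,t)},\qquad (z,a)\in\mathcal C .
\]
As a function of $(x,t)$ the quotient satisfies
$P_t=\Delta P-t^{-1}x\cdot\nabla P$. By the chain rule, $w$ is a smooth
positive solution of
\[
w_a+\Delta_z w=0. \leqno(2.4)
\]

Let $B_\sigma$ be the Brownian motion with generator $\Delta$ and
$B_0=0$. For $0\le s<t$, put
\[
\sigma=\frac1{t-s}-\frac1t,\qquad X_s=\frac{z+B_\sigma}{a+\sigma}.
\]
This Gaussian process has mean $(t-s)x/t$, and covariance
$2s(t-s')t^{-1}I$ for $s\le s'$. So it is the Brownian bridge from $x$
to $0$ in time $t$. The quotient $G/\Gamma$ is the probability that the
bridge stays in $D$. Hence
\[
w(z,a)={\rm Prob}\big\{(z+B_\sigma,\,a+\sigma)\in\mathcal C
\ \text{ for all }\sigma\ge0\big\}. \leqno(2.5)
\]

Suppose the condition in (2.5) is imposed at only finitely many
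$\sigma>0$. The probability is then a marginal of the product of a
Gaussian density and the indicator function of a convex set. Marginals
of log-concave functions are log-concave [Pr], so it is log-concave in
$(z,a)$. Now let the finite sets increase to the positive rationals. A
bridge which touches $\partial D$ almost surely crosses a supporting
hyperplane immediately afterwards. Therefore these probabilities
decrease to $w$. Also, $aD$ increases with $a$, because $0\in D$. We
conclude that
\[
q=\log w \ \text{ is concave on }\mathcal C, \qquad q_a\ge0. \leqno(2.6)
\]
Space-time convexity in heat conduction goes back to Borell [B]. See
[HT] for its relation to differential Harnack estimates.
\medskip

{\it Step 2. An elliptic inequality.} In this step $\nabla$ and $\Delta$
act on $z$. Write $F=-\Delta q$. By (2.4),
\[
q_a=F-|\nabla q|^2. \leqno(2.7)
\]
Differentiating (2.7) and using Bochner's formula, we get
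\[
\begin{aligned}
\nabla q_a&=\nabla F-2\nabla^2q\,\nabla q,\\
q_{aa}&=-\Delta q_a-2\nabla q\cdot\nabla q_a\\
&=-\Delta F+2|\nabla^2q|^2-4\nabla q\cdot\nabla F
+4\nabla^2q(\nabla q,\nabla q).
\end{aligned}
\]
Concavity in the direction $(Y,1)$ says that
$q_{aa}+2Y\cdot\nabla q_a+\nabla^2q(Y,Y)\le0$. Take $Y=V+2\nabla q$. All
the terms containing $\nabla q$ cancel, and there remains
\[
\Delta F\ge 2|\nabla^2q|^2+2V\cdot\nabla F+\nabla^2q(V,V)
\qquad\text{for every } V\in\R^n. \leqno(2.8)
\]
This inequality involves only one value of $a$. For fixed $V$, its only
nonlinear term is $2|\nabla^2q|^2$, which is convex in $q$.
\medskip

{\it Step 3. Spherical averaging.} Fix $(z_0,a)=(x/t,1/t)$ and let
$R=\rho(x)/t$, so that $B(z_0,R)\subset aD$. For $|\xi|<R$ define
\[
\bar q(\xi)=\int_{O(n)}q(z_0+O\xi,a)\,dO,\qquad \bar F=-\Delta\bar q,
\]
where $dO$ is the Haar probability measure. The function $\bar q$ is
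smooth and radial, with $\nabla\bar q(0)=0$ and $\bar F(0)=F(z_0,a)$.
Each function $\xi\mapsto q(z_0+O\xi,a)$ satisfies (2.8) for every $V$.
By Jensen's inequality, so does $\bar q$.

Let $W=\bar F-|\nabla\bar q|^2$. At each point we use (2.8) for $\bar q$
with $V=-2\nabla\bar q$. This yields
\[
\begin{aligned}
\Delta W&=\Delta\bar F-2|\nabla^2\bar q|^2+2\nabla\bar q\cdot\nabla\bar F\\
&\ge-2\nabla\bar q\cdot\nabla\bar F
+4\nabla^2\bar q(\nabla\bar q,\nabla\bar q)
=-2\nabla\bar q\cdot\nabla W.
\end{aligned}
\]
Thus ${\rm div}(e^{2\bar q}\nabla W)\ge0$. Integrating over balls
centered at $0$, we see that the radial function $W$ is nondecreasing in
$|\xi|$. Hence $W\ge W(0)=F(z_0,a)$. For $\zeta\in C_0^\infty(B(0,R))$,
integration by parts now gives
\[
F(z_0,a)\int\zeta^2\le\int W\zeta^2
=\int\big(2\zeta\nabla\zeta\cdot\nabla\bar q
-\zeta^2|\nabla\bar q|^2\big)\le\int|\nabla\zeta|^2.
\]
Therefore $F(z_0,a)\le\Lambda_n/R^2$. By (2.6) and (2.7) we also have
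$\nabla^2q\le0$ and $|\nabla q|^2\le F$. Since $\log P(x)=q(x/t,1/t)$,
this proves part (a).
\medskip

{\bf Proof of part (b).} We pass from the kernel to general solutions as
in Yu and Zhao [YZ]. Let $0<s<t<t'<T$. By interior estimates and the
local Harnack inequality, the $x$-derivatives of $G(\cdot,t-s;y)$ of
order at most two are bounded near $x$ by $CG(x,t'-s;y)$, uniformly in
$y$. So (1.3) can be differentiated under the integral sign.

Write $G=G(x,t-s;y)$ and consider the probability measure
$d\pi(y)=G\,u(y,s)\,dy/u(x,t)$. For a unit vector $e$,
\[
\begin{aligned}
\partial_e^2\log u&=\int\partial_e^2\log G\,d\pi
+\int(\partial_e\log G)^2d\pi-\Big(\int\partial_e\log G\,d\pi\Big)^2\\
&\ge\int\partial_e^2\log G\,d\pi .
\end{aligned}
\]
Since $\nabla^2\log P\le0$, part (a) at time $t-s$ shows
\[
\sum_{i=1}^k\partial_{e_i}^2\log G\ge-\frac{k}{2(t-s)}+\Delta\log P
\ge-\frac{k}{2(t-s)}-\frac{\Lambda_n}{\rho(x)^2}.
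\]
Letting $s\to0$, we obtain (2.2). The case $k=n$ is (2.3).
\medskip

{\bf Proof of part (c).} For $u=G(\cdot,\cdot;y)$, part (a) gives
$-\Delta\log u\ge n/(2t)$. Letting $t\to0$ shows that $n/2$ is optimal.
On the unit ball take $u=e^{-\Lambda_nt}\phi$, with $\phi$ the first
eigenfunction. At the center $\rho=1$ and $-\Delta\log u=\Lambda_n$.
Letting $t\to\infty$ shows that $\Lambda_n$ is optimal. \qed
\medskip

As a consequence, the Euclidean Harnack inequality holds in $D$ with its
exact constants and one additional factor.

\begin{corollary}
Let $D$ and $u$ be as in Theorem 2.1. For $x_1,x_2\in D$ and
$0<t_1<t_2<T$,
\[
u(x_1,t_1)\le u(x_2,t_2)\Big(\frac{t_2}{t_1}\Big)^{n/2}
\exp\Big(\frac{|x_1-x_2|^2}{4(t_2-t_1)}
+\frac{\Lambda_n(t_2-t_1)}{\rho(x_1)\rho(x_2)}\Big).
\]
\end{corollary}

{\bf Proof.} Let $\gamma:[t_1,t_2]\to D$ be the segment from $x_1$ to
$x_2$, with constant speed. By (2.3),
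\[
\frac{d}{dt}\log u(\gamma(t),t)\ge
-\frac{|\gamma'|^2}{4}-\frac{n}{2t}-\frac{\Lambda_n}{\rho(\gamma(t))^2}.
\]
We integrate this, using the concavity of $\rho$ on $D$ and
\[
\int_0^1\frac{d\theta}{((1-\theta)\rho(x_1)+\theta\rho(x_2))^2}
=\frac1{\rho(x_1)\rho(x_2)}. \qed
\]

\section{Hessian estimate on compact manifolds with boundary}

On a closed manifold, lower bounds of order $1/t$ for $\nabla^2\log u$
and $\Delta\log u$ hold without a sign condition on the curvature; see
[H1] and [Z3]. In those papers the curvature terms are controlled
through a gradient estimate, and we will do the same. The new difficulty
is that a barrier must blow up at $\partial\M$. It is then hit by the
drift $2\nabla\log u$, which can be of size $1/t$. So we need a better,
one-sided bound for the normal component of the drift.

The second fundamental form $II$ is the restriction of $-\nabla^2\rho$
to $T\partial\M$. We call the boundary convex if $II\ge0$. Let $\kappa$
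be the least nonnegative number with $II\ge-\kappa g$.

\begin{theorem}
There is a constant $C$, depending only on $(\M,g)$, such that every
positive Dirichlet solution satisfies
\[
\nabla^2\log u\ge
-C\Big(\frac1t\sqrt{1+\frac{\kappa}{\rho}}+\frac1{\rho^2}\Big)g
\leqno(3.1)
\]
on $\M^\circ\times(0,T)$. In particular, if the boundary is convex, then
\[
\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le
nC\Big(\frac1t+\frac1{\rho^2}\Big). \leqno(3.2)
\]
\end{theorem}

We will use two known estimates. The first is the local estimate of
[LY]. If $u>0$ solves the heat equation in $B(x,R)\times(0,t]$, where
$B(x,R)$ is relatively compact in $\M^\circ$ and $Ric\ge-K$, $K\ge0$,
then at $(x,t)$
\[
\frac{|\nabla u|^2}{u^2}-2\frac{u_t}{u}\le
c_n\Big(\frac1{R^2}+\frac1t+K\Big). \leqno(3.3)
\]
The second is a weak form of the two-sided bound for the Dirichlet heat
kernel ([Da], [Z1]; see [LS] for a setting which includes $\M$):
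\[
e^{-C/t}\le\frac{G(x,t;y)}{\rho(x)\rho(y)}\le e^{C/t},
\qquad x,y\in\M^\circ,\quad 0<t\le1. \leqno(3.4)
\]

Fix a smooth function $r$ on $\M$ which is positive in $\M^\circ$ and
equals $\rho$ near $\partial\M$. Then $r$ is comparable to $\rho$. Since
$\nabla^2r\le\kappa g$ at boundary points,
\[
\nabla^2r\le(\kappa+Cr)g\qquad\text{on }\M. \leqno(3.5)
\]

By (1.3), $u$ extends to all positive times and is smooth up to the
boundary. It is enough to prove (3.1) for $u(x,t+\delta)$ and let
$\delta\to0$. So, by Hopf's lemma, we may assume that $u/r$ is smooth
and positive on $\M\times[0,1]$. It is also enough to consider $t\le1$.
For $t>1$ we restart the solution at time $t-1$ and use
$\sqrt{1+\kappa/\rho}\le C/\rho^2$.

For the rest of the section $0<t\le1$, and constants are independent of
$u$ unless written $C(u)$. We set
\[
f=\log u,\qquad Q=-\langle\nabla r,\nabla f\rangle,\qquad
\Phi=\frac1t\sqrt{1+\frac{\kappa}{r}}+\frac1{r^2}.
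\]

\begin{lemma}
There are constants $C$ and $c_0>0$ such that

(a). $|f_t|\le C/t^2$;

(b). $|\nabla f|\le C(1/t+1/r)$;

(c). $Q\le0$ wherever $0<r\le c_0t$.
\end{lemma}

{\bf Proof.} Let $\lambda$ and $\phi>0$ be the first Dirichlet
eigenvalue and eigenfunction of $\M$. Put $dm=\phi^2dx$ and
\[
k(x,t;y)=\frac{e^{\lambda t}G(x,t;y)}{\phi(x)\phi(y)}.
\]
This kernel is smooth up to the boundary and solves $k_t=Lk$, where
$L=\phi^{-2}{\rm div}(\phi^2\nabla\,\cdot\,)$. Integration by parts with
respect to $m$ produces no boundary terms. Since $\phi$ is comparable to
$\rho$, (3.4) gives $|\log k|\le C/t$.

The following computation is familiar from the Schr\"odinger problem;
compare [CT]. Fix $x,y,t$, and let $v=k(\cdot,s;x)$ and
$w=k(\cdot,t-s;y)$ for $t/4\le s\le3t/4$. Then
\[
k(x,t;y)=\int vw\,dm,\qquad
k_t(x,t;y)=-\int\langle\nabla v,\nabla w\rangle\,dm, \leqno(3.6)
\]
and
\[
\frac{d}{ds}\int vw\log\frac wv\,dm
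=\int vw\big(|\nabla\log v|^2+|\nabla\log w|^2\big)dm
\ge2|k_t(x,t;y)|.
\]
By (3.6), the integral on the left is at most $Ck(x,t;y)/t$ in absolute
value. Integrating in $s$, we get $|k_t|\le Ck/t^2$. Hence
$|G_t|\le CG/t^2$. This is a linear inequality, so it passes to $u$.
This proves (a). Part (b) follows from (a) and (3.3) with
$R=\rho(x)/2$.

Suppose (c) fails for every $c_0$. Then there are solutions $u_j$ and
points $(x_j,t_j)$ with $r(x_j)/t_j\to0$ and
$\langle\nabla r,\nabla u_j\rangle(x_j,t_j)<0$. Let
$l_j=\sqrt{r(x_j)t_j}$. Then $l_j$, $l_j/t_j$ and $r(x_j)/l_j$ all tend
to $0$. Take Fermi coordinates at the boundary point nearest to $x_j$
and divide them by $l_j$. Call the new coordinates $\xi$, with
$\xi_n=r/l_j$. The metrics $g_j=l_j^{-2}g$ converge smoothly, on bounded
sets, to the flat metric of the half space.

Let $v_j$ be $u_j(\cdot,t_j)$, normalized to equal $1$ at
$\xi=(0,\dots,0,1)$. By (a) and (b), on the cylinder
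$E=\{|\xi'|<4,\ 0<\xi_n<4\}$ we have
\[
|\Delta_{g_j}v_j|\le C(l_j/t_j)^2v_j,\qquad
|\nabla\log v_j|\le C/\xi_n.
\]
The second inequality gives $v_j\le C\xi_n^{-C}$. So $\int_Ev_j^p$ is
bounded for some small $p>0$. By the local maximum principle at the
boundary ([GT], Theorem 9.26), $v_j$ is uniformly bounded on the half
ball of radius $3$. By the boundary $W^{2,p}$ estimate with $p>n$ ([GT],
Theorem 9.13), a subsequence converges in $C^1$ on the closed half ball
of radius $2$. The limit $v$ is harmonic, nonnegative and nonzero. It
vanishes on $\xi_n=0$ and has $\partial_nv(0)\le0$. This contradicts
Hopf's lemma. \qed
\medskip

Here is the bound for the normal component. As in [Z2], we treat a
boundary layer separately and apply the maximum principle on its time
dependent complement. Our layer has width $c_0t$.

\begin{lemma}
$Q\le Cr\Phi$ on $\M^\circ\times(0,1]$.
\end{lemma}

{\bf Proof.} By Lemma 3.1 (c), we need only consider
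$\Omega=\{r\ge c_0t,\ 0<t\le1\}$. There $|\nabla f|\le C_0/t$ for some
$C_0\ge1$. Let
\[
\cL=\partial_t-\Delta-2\nabla_{\nabla f}.
\]
From $f_t=\Delta f+|\nabla f|^2$ we get $\cL\nabla f=-Ric(\nabla f)$.
Consequently
\[
\begin{aligned}
\cL|\nabla f|^2&=-2|\nabla^2f|^2-2Ric(\nabla f,\nabla f),\\
\cL Q&=2\nabla^2r(\nabla f,\nabla f)+2\langle\nabla^2r,\nabla^2f\rangle
+\langle\Delta\nabla r+Ric(\nabla r),\nabla f\rangle.
\end{aligned}
\]
We use (3.5) and the inequality
$C|\nabla^2f|-2t^{3/2}|\nabla^2f|^2\le C^2t^{-3/2}$ to obtain
\[
\cL\big(Q+t^{3/2}|\nabla f|^2\big)\le
C_1\Big(\frac{r+\kappa}{t^2}+\frac1{t^{3/2}}\Big)
\qquad\text{on }\Omega. \leqno(3.7)
\]
Also, for any smooth function $\chi(r,t)$,
\[
\cL\chi=\chi_t+\chi_r(2Q-\Delta r)-\chi_{rr}|\nabla r|^2. \leqno(3.8)
\]

Let $\psi(r)=\sqrt{r^2+\kappa r}$. It satisfies
\[
\psi'\ge1,\qquad\psi''\le0,\qquad
\psi\le r+\kappa\le2\psi\psi'. \leqno(3.9)
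\]
Put $B=2C_0^2+\sup|\Delta r|$. With $A\ge1$ to be chosen, define
\[
Z=Q+t^{3/2}|\nabla f|^2-\frac{A\psi(r)}{t}-\frac{B}{\sqrt t}.
\]
On $\Omega$ we have $Z\le Q-C_0^2/\sqrt t$. Hence $Z<0$ where $r=c_0t$.
Moreover
\[
Q=-\frac{|\nabla r|^2}{r}-\langle\nabla r,\nabla\log(u/r)\rangle\le C(u),
\]
so $Z<0$ on $\Omega$ for all small $t$.

Suppose $Z$ vanishes somewhere in $\Omega$, and take such a point with
the least $t$. At this point $r>c_0t$, and therefore $\cL Z\ge0$. From
$Z=0$ and the choice of $B$,
\[
2Q-\Delta r\ge\frac{2A\psi}{t}+\frac{B}{\sqrt t}.
\]
Then (3.8) and (3.9) show
\[
\begin{aligned}
\cL\Big(\frac{A\psi}{t}+\frac{B}{\sqrt t}\Big)
&\ge-\frac{A\psi}{t^2}-\frac{B}{2t^{3/2}}
+\frac{A\psi'}{t}\Big(\frac{2A\psi}{t}+\frac{B}{\sqrt t}\Big)\\
&\ge(A^2-A)\frac{r+\kappa}{t^2}+\Big(A-\frac12\Big)\frac{B}{t^{3/2}}.
\end{aligned}
\]
For $A=C_1+2$, this and (3.7) give $\cL Z<0$, a contradiction. Thus
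$Q\le A\psi/t+B/\sqrt t$ on $\Omega$. The lemma follows, because
\[
r\Phi=\frac{\psi}{t}+\frac1r\ge\frac rt+\frac1r\ge\frac1{\sqrt t}. \qed
\]
\medskip

{\bf Proof of Theorem 3.1.} As a function of $(r,t)$, $\Phi$ satisfies
$\Phi\ge1/t\ge1$, $\Phi\ge r^{-2}$ and
\[
\Phi_t\ge-\Phi^2,\qquad -2\Phi/r\le\Phi_r\le0,\qquad
|\Phi_{rr}|\le6\Phi/r^2 .
\]
By Lemma 3.2, $2Q-\Delta r\le Cr\Phi$. Hence (3.8) gives
\[
\cL\Phi\ge-C\Phi^2. \leqno(3.10)
\]
Differentiating the equation for $f$ twice and commuting derivatives, as
in [H1], we find
\[
\cL\nabla^2f=2(\nabla^2f)^2+\mathcal E,\qquad
|\mathcal E|\le C\big(|\nabla^2f|+|\nabla f|^2+|\nabla f|\big).
\leqno(3.11)
\]
Here $C$ depends on the curvature tensor and on $\nabla Ric$.

Let $S=\nabla^2f+N\Phi g$, where $N\ge1$ is large. Since
$f=\log r+\log(u/r)$, we have $\nabla^2f\ge-(Cr^{-2}+C(u))g$. So, if
$N\ge2C$, then $S$ is positive definite whenever $r$ or $t$ is small
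enough.

Suppose $S$ is not positive definite on all of $\M^\circ\times(0,1]$.
Then there is a first time at which $S$ has a unit null vector $e$, at
some interior point. Extend $e$ by parallel translation along radial
geodesics, independently of time. The scalar maximum principle gives
$(\cL S)(e,e)\le0$ at this point.

At the same point, $e$ is an eigenvector of $\nabla^2f$ for its least
eigenvalue $-N\Phi$. By Lemma 3.1,
\[
\Delta f\le f_t\le C\Phi^2,\qquad|\nabla f|^2\le C\Phi^2.
\]
The bounds on the trace and on the least eigenvalue imply
$|\nabla^2f|\le CN\Phi^2$. Now (3.10) and (3.11) yield
\[
0\ge(\cL S)(e,e)\ge(2N^2-CN)\Phi^2.
\]
This is impossible if $N$ is large, depending only on $(\M,g)$. Hence
$S>0$, which is (3.1). When $\kappa=0$, taking the trace gives (3.2).
\qed

\section{The case of a nonconvex boundary}

When $\kappa>0$, the right side of (3.1) contains a term of order
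$1/(t\sqrt\rho)$. We now show that this term is needed on every manifold
whose boundary is not convex. The reason is that shortest paths bend
around the boundary and leave it along tangent rays. These rays spread
too quickly for a Laplacian comparison theorem to hold.

\begin{theorem}
Suppose $II(e,e)<0$ for some unit vector $e\in T_p\partial\M$. Then
there exist $y\in\M^\circ$ and $\epsilon>0$ with the following property.
For any $A,t_0>0$ and any locally bounded function $\Psi$ on $\M^\circ$,
the inequality
\[
-\Delta_x\log G(x,t;y)\le
\frac{\epsilon}{t\sqrt{\rho(x)}}+\frac At+\Psi(x) \leqno(4.1)
\]
fails at some point of $\M^\circ\times(0,t_0)$.
\end{theorem}

Let $d$ be the length metric of $\M$. On $\M^\circ$ it agrees with the
Riemannian distance of the open manifold $\M^\circ$. We recall two
results.
\medskip

{\bf Theorem V} (Varadhan's formula, Norris [N]). {\it As $t\to0$,
$-4t\log G(x,t;y)$ converges to $d(x,y)^2$, uniformly on compact subsets
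of $\M^\circ\times\M^\circ$.}
\medskip

{\bf Theorem A} (Alexander, Berg and Bishop [ABB1], [ABB2]). {\it Unit
speed shortest paths in $\M$ are $C^1$. In a fixed coordinate chart
their velocities are Lipschitz, with a locally uniform constant. The
space $(\M,d)$ has curvature bounded above in the sense of Alexandrov.
In particular, in a sufficiently small open ball $\mathcal B$, any two
points are joined by a unique shortest path, this path lies in
$\mathcal B$, and $d(\cdot,y)^2$ is convex along it for every
$y\in\mathcal B$.}
\medskip

{\bf Proof of Theorem 4.1.}

{\it Step 1. Paths which touch the boundary.} Write
$\nabla^2\rho(e,e)=3\beta>0$. Choose a neighborhood $\mathcal V$ of $e$
in the unit tangent bundle over which $\rho$ is smooth and
\[
2\beta\le\nabla^2\rho(v,v)\le4\beta,\qquad v\in\mathcal V. \leqno(4.2)
\]
Let $\mathcal B$ be a ball about $p$ as in Theorem A. Take Fermi
coordinates centered at $p$, with $e=\partial_1$.

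For small $l>0$, choose an interior point $y$ very near $-le$, and a
nonempty open set $U$, relatively compact in $\M^\circ$, very near $le$.
We arrange that $\rho<\beta l^2/4$ on $U\cup\{y\}$. For $x\in U$, let
$\gamma_x$ be the unit speed shortest path from $x$ to $y$. Its length
is between $l$ and $3l$. By Theorem A, its velocity differs by $O(l)$
from its mean velocity, which is a positive multiple of $y-x$. So we can
fix $l$, $y$ and $U$ such that all these paths lie in $\mathcal B$ and
have $-\gamma_x'\in\mathcal V$ throughout.

Each $\gamma_x$ touches $\partial\M$. Otherwise it is a Riemannian
geodesic, and $(\rho\circ\gamma_x)''\ge2\beta$ would make $\rho$
negative at its midpoint. Let $L(x)$ be the first time of contact. The
nonnegative $C^1$ function $\rho\circ\gamma_x$ vanishes at $L(x)$, and
so does its derivative. By (4.2),
\[
\beta(L(x)-s)^2\le\rho(\gamma_x(s))\le2\beta(L(x)-s)^2,
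\qquad0\le s\le L(x). \leqno(4.3)
\]
For these $s$ we also have $d(\gamma_x(s),y)\ge\rho(y)$, since the rest
of the path meets the boundary. We set
\[
\epsilon=\rho(y)\sqrt\beta/4 .
\]

{\it Step 2. A Laplacian bound.} Suppose (4.1) holds, and write
$h=d(\cdot,y)$. Multiply (4.1) by $4t$ and let $t\to0$. By Theorem V,
\[
\Delta h^2\le4\epsilon/\sqrt\rho+4A \leqno(4.4)
\]
in the sense of distributions on $\M^\circ$. By Theorem A, the Hessian
of $h^2$ is a nonnegative matrix valued measure on
$\mathcal B\cap\M^\circ$. By (4.4), its trace is a locally bounded
function. Hence $h^2$ is locally $C^{1,1}$ there. Away from $y$ the
field $\nabla h$ is therefore locally Lipschitz, with $|\nabla h|=1$.
Since $\Delta h^2=2h\Delta h+2$,
\[
\Delta h\le\frac{\sqrt\beta}{2\sqrt\rho}+\frac{2A}{\rho(y)}
\qquad\text{a.e. on }\mathcal B\cap\M^\circ\cap\{h\ge\rho(y)\}.
\leqno(4.5)
\]

{\it Step 3. Comparison of volumes.} For $s<L(x)$, $\gamma_x$ is the
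integral curve of $-\nabla h$ starting at $x$. Thus
$T_s(x)=\gamma_x(s)$ is injective and locally bi-Lipschitz on the open
set $\{x\in U\ |\ L(x)>s\}$. By Liouville's formula, (4.3) and (4.5),
its Jacobian satisfies, almost everywhere,
\[
\begin{aligned}
J_s(x)&=\exp\Big(-\int_0^s\Delta h(\gamma_x(\sigma))\,d\sigma\Big)\\
&\ge c\exp\Big(-\int_0^s\frac{d\sigma}{2(L(x)-\sigma)}\Big)
\ge c\sqrt{L(x)-s}.
\end{aligned}
\]
Let $0<2\delta<\inf_U\rho$, so that $L>2\delta$ on $U$. Put
\[
U_s=\{x\in U\ |\ \delta<L(x)-s<2\delta\}.
\]
By (4.3), $T_s(U_s)\subset\{\rho\le8\beta\delta^2\}$. Writing $|\cdot|$
for volume, we deduce
\[
c\sqrt\delta\,|U_s|\le|T_s(U_s)|\le C\delta^2 ,
\]
with constants independent of $s$ and $\delta$. By Fubini's theorem,
$\int_0^{3l}|U_s|\,ds=\delta|U|$. Hence $|U|\le C\sqrt\delta$. Letting
$\delta\to0$ gives $|U|=0$, a contradiction. \qed
\medskip

Combining the three theorems, we arrive at the answer to the question in
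the introduction.

\begin{corollary}
(a). There is a constant $C$ such that $-\Delta\log u\le C(1/t+1/\rho^2)$
for all positive Dirichlet solutions on $\M$ if and only if
$\partial\M$ is convex.

(b). Let $D\subset\R^n$ be a bounded smooth domain. There is a constant
$C$ such that (1.2) holds for all positive Dirichlet solutions if and
only if $D$ is convex. In that case one can take $C=\Lambda_n$.
\end{corollary}

{\bf Proof.} Part (a) follows from Theorem 3.1, and from Theorem 4.1
with $\Psi=C/\rho^2$. A bounded, connected, smooth Euclidean domain is
convex exactly when $II\ge0$. So part (b) follows from Theorems 2.1 and
4.1. \qed

\begin{thebibliography}{ABB2}

\bibitem[ABB1]{ABB1} S. B. Alexander, I. D. Berg and R. L. Bishop, {\it
The Riemannian obstacle problem}, Illinois J. Math. 31 (1987), 167--184.

\bibitem[ABB2]{ABB2} S. B. Alexander, I. D. Berg and R. L. Bishop, {\it
Geometric curvature bounds in Riemannian manifolds with boundary},
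Trans. Amer. Math. Soc. 339 (1993), 703--716.

\bibitem[B]{B} C. Borell, {\it A note on parabolic convexity and heat
conduction}, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996),
387--393.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, {\it On extensions of
the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including
inequalities for log concave functions, and with an application to the
diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem[CT]{CT} G. Conforti and L. Tamanini, {\it A formula for the
time derivative of the entropic cost and applications}, J. Funct. Anal.
280 (2021), 108964.

\bibitem[Da]{Da} E. B. Davies, {\it The equivalence of certain heat
kernel and Green function bounds}, J. Funct. Anal. 71 (1987), 88--103.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[H1]{H1} R. S. Hamilton, {\it A matrix Harnack estimate for the
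heat equation}, Comm. Anal. Geom. 1 (1993), 113--126.

\bibitem[H2]{H2} R. S. Hamilton, {\it Li-Yau estimates and their Harnack
inequalities}, in Geometry and Analysis, No. 1, Adv. Lect. Math. 17,
International Press, 2011.

\bibitem[HT]{HT} S. Helmensdorfer and P. Topping, {\it The geometry of
differential Harnack estimates}, arXiv:1301.1543.

\bibitem[Hu]{Hu} L.-C. Hung, {\it A heat kernel expectation approach to
boundary-corrected Li-Yau estimates for the Dirichlet heat equation},
arXiv:2608.12376.

\bibitem[LS]{LS} J. Lierl and L. Saloff-Coste, {\it The Dirichlet heat
kernel in inner uniform domains: local results, compact domains and
non-symmetric forms}, J. Funct. Anal. 266 (2014), 4189--4235.

\bibitem[LY]{LY} P. Li and S.-T. Yau, {\it On the parabolic kernel of
the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[N]{N} J. R. Norris, {\it Heat kernel asymptotics and the
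distance function in Lipschitz Riemannian manifolds}, Acta Math. 179
(1997), 79--103.

\bibitem[Pr]{Pr} A. Pr\'ekopa, {\it On logarithmic concave measures and
functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem[Pu]{Pu} A. Pulemotov, {\it The Li-Yau-Hamilton estimate and the
Yang-Mills heat equation on manifolds with boundary}, arXiv:0803.1015.

\bibitem[W]{W} J. Wang, {\it Global heat kernel estimates}, Pacific J.
Math. 178 (1997), 377--398.

\bibitem[YZ]{YZ} C. Yu and F. Zhao, {\it Li-Yau multiplier set and
optimal Li-Yau gradient estimate on hyperbolic spaces},
arXiv:1807.05709.

\bibitem[Z1]{Z1} Q. S. Zhang, {\it The boundary behavior of heat kernels
of Dirichlet Laplacians}, J. Differential Equations 182 (2002),
416--430.

\bibitem[Z2]{Z2} Q. S. Zhang, {\it Some gradient estimates for the heat
equation on domains and for an equation by Perelman}, Int. Math. Res.
Not. 2006, Art. ID 92314.

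\bibitem[Z3]{Z3} Q. S. Zhang, {\it A sharp Li-Yau gradient bound on
compact manifolds}, arXiv:2110.08933.

\end{thebibliography}

\end{document}
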